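\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\arrows}{\longrightarrow}
\newcommand{\Arrow}{\mathcal{A}\mathit{rrow}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CASE}[1]{\medskip\noindent\textbf{CASE #1.}}
\newcommand{\Claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\done}{\hfill$\Box$}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{Graphs in which a rainbow induced $P_3+K_1$ is unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph on $k$ vertices. A graph $G$ arrows $H$ if every partition of $V(G)$ into $k$ nonempty classes has a transversal inducing $H$. Axenovich and Martin found all graphs arrowing $H$, unless $H$ is $\Lambda=P_3+K_1$ or its complement. We settle this last case: a graph without twins arrows $\Lambda$ if and only if it has none of four explicit obstructions, and we determine exactly how twins can be added. It follows that graphs arrowing $\Lambda$ exist on $n\geq4$ vertices precisely when $n\neq6$, that they can be recognized in polynomial time, and that there are $2^{(1/4+o(1))n^2}$ of them.
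\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \textit{$k$-coloring} of a graph is a partition of its vertex set into $k$ nonempty color classes, which need not be independent. A subgraph is \textit{rainbow} if no two of its vertices lie in the same class. Let $\Lambda=P_3+K_1$ be the disjoint union of a three-vertex path and a vertex.

\begin{definition}[\cite{AM}]
Let $|V(G)|\geq|V(H)|=k$. Then $G$ \textbf{arrows} $H$, in symbols $G\arrows H$, if each $k$-coloring of $G$ has a rainbow induced copy of $H$. The class of graphs that arrow $H$ and are not isomorphic to $H$ is $\Arrow(H)$.
\end{definition}

Axenovich \cite{A} showed that arbitrarily large graphs arrow $H$ only if $H$ or $\overline H$ is a complete graph, a star, or $\Lambda$. For $\Lambda$ she gave the following construction.

\begin{theorem}[\cite{A}, see also \cite{AM}]\label{Gm}
For $m\geq1$, let $G(m)$ have vertex set $\mathbb Z_7\times\{1,\ldots,m\}$, with an edge from $(i,j)$ to $(i+3,j)$ and to each $(i+1,j')$, $j'\neq j$. Then $G(m)\arrows\Lambda$.
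\end{theorem}

Axenovich and Martin then obtained a sharp bound in the other direction.

\begin{theorem}[\cite{AM}]
If neither $H$ nor $\overline H$ is a complete graph, a star, or $\Lambda$, then every graph arrowing $H$ has at most $|V(H)|+2$ vertices.
\end{theorem}

Their main theorem goes on to describe $\Arrow(H)$ for every $H$ other than $\Lambda$ and $\overline\Lambda$. They left open the determination of $\Arrow(\Lambda)$, and even that of the orders of its members. The orders known to occur were $5$ and the multiples of $7$, and they reported, omitting the proof, that $6$ does not occur. We prove the following.

\begin{theorem}\label{summary}~
\begin{enumerate}
\item For $n\geq4$, some graph on $n$ vertices arrows $\Lambda$ if and only if $n\neq6$.
\item Whether $G\arrows\Lambda$ can be decided in polynomial time.
\item The number of graphs on $\{1,\ldots,n\}$ that arrow $\Lambda$ is $2^{(1/4+o(1))n^2}$.
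\end{enumerate}
\end{theorem}

In the language of Arocha, Bracho and Neumann-Lara \cite{ABN}, $G\arrows\Lambda$ says that the hypergraph of induced copies of $\Lambda$ is tight. For arbitrary hypergraphs, even $3$-uniform ones, tightness is coNP-complete by a theorem of Zhuk \cite{Z}.

Theorem \ref{summary} comes from a characterization of $\Arrow(\Lambda)$, stated in the next section, which completes the classification in \cite{AM}. By part (3) the class is far too large for a short list of members, so we describe it by its obstructions, as was done for $\Arrow(P_3)$ in \cite{AM}.

\section{Main Result}

Let $N(v)$ be the neighborhood of a vertex $v$, and let $N[v]=N(v)\cup\{v\}$. Distinct vertices $u,v$ are \textit{twins} if $N(u)=N(v)$. To \textit{double} a vertex is to add one new twin of it. A vertex $v$ is \textit{maximal} if no other vertex $z$ satisfies $N(v)\subseteq N(z)$. A vertex or a set is \textit{complete} to a set disjoint from it if all edges between them are present, and \textit{anticomplete} if none is.

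Let $X,Y$ be disjoint nonempty subsets of $V(G)$ with at least two vertices outside $X\cup Y$. The \textit{link} $L(X,Y)$ is the graph on $V(G)\setminus(X\cup Y)$ in which $u$ and $v$ are joined if $\{a,b,u,v\}$ induces $\Lambda$ for some $a\in X$ and $b\in Y$. We abbreviate $L(\{a\},\{b\})$ to $L(a,b)$. We call $(X,Y)$ a \textit{test pair} if either
\begin{itemize}
\item $|X|\leq2$ and $|Y|\leq2$, or
\item $X=\{p\}$ and $Y=N(p)\setminus(N(x)\cup N(y))$ for some vertices $p,x,y$.
\end{itemize}

A $4$-coloring $V_1,V_2,V_3,V_4$ is \textit{paired}, with \textit{halves} $V_1\cup V_2$ and $V_3\cup V_4$, if any two nonadjacent vertices of different colors in the same half have the same neighbors in the other half. For example, this holds when $V_1$ is complete to $V_2$ and $V_3$ is complete to $V_4$. We then say that $G$ is \textit{covered by the bicliques} $(V_1,V_2)$ and $(V_3,V_4)$; such covers are studied in \cite{FMPS}.

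The obstructions form four classes.

Let $\Ob_1$ consist of the graphs in which some test pair has a disconnected link.

Let $\Ob_2$ consist of the graphs that have a paired $4$-coloring.

Let $\Ob_3$ consist of the graphs with a vertex-partition $(U_i)_{i\in\mathbb Z_8}$, in which only $U_0$ may be empty, such that each $U_i$ is complete to $U_{i+1}$ and every other edge joins some $U_i$ to $U_{i+4}$.

Let $\Ob_4$ consist of the graphs with a vertex-partition $(U_i)_{i\in\mathbb Z_8}$ into nonempty sets such that every edge lies within some $U_i\cup U_{i+1}$.

\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a graph on at least four vertices.
\begin{enumerate}
\item If $G$ has no twins, then $G\arrows\Lambda$ if and only if $G\notin\Ob_1\cup\Ob_2\cup\Ob_3\cup\Ob_4$.
\item If $G$ has twins, then $G\arrows\Lambda$ if and only if $G$ is $\Lambda$, or $C_4+K_1$, or is obtained from a twin-free graph $G_0\arrows\Lambda$ by doubling, once each, some maximal vertices of $G_0$.
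\end{enumerate}
\end{theorem}

\begin{remark}
The members of $\Arrow(\overline\Lambda)$ are the complements of the members of $\Arrow(\Lambda)$. Together with \cite{AM}, Theorem \ref{main} therefore determines $\Arrow(H)$ for every graph $H$.
\end{remark}

Section \ref{Defs} lists the lemmas, Section \ref{Proof} derives Theorems \ref{main} and \ref{summary} from them, and Section \ref{LemmaProofs} contains their proofs.

The main idea is that connected links prevent a color class from behaving like a single vertex, unless it is one. We play this against the strong restrictions that one vertex imposes on the other three classes. Two ingredients have appeared before. Lemma \ref{basic}(1) is a version of the Deck Lemma of \cite{AM}. Also, the connected graphs having a $4$-coloring with no rainbow three-vertex path at all were characterized by Bujt\'as, Sampathkumar, Tuza, Subramanya and Dominic \cite{BSTSD}. The class $\Ob_4$ and the distance arguments concerning it belong to their setting, and are included to keep the proof self-contained.

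\section{Definitions, Lemmas and supplementary results}\label{Defs}

We write $u\sim v$ for adjacency. A vertex outside a set $X$ is \textit{pure} to $X$ if it is complete or anticomplete to $X$, and is \textit{mixed} on $X$ otherwise. A set is a \textit{module} if no vertex outside it is mixed on it.

A $4$-coloring $V_1,\ldots,V_4$ is \textit{bad} if it has no rainbow induced $\Lambda$. A vertex \textit{sees} color $i$ if it lies outside $V_i$ and has a neighbor in $V_i$. In a triangle-free graph, a coloring is bad exactly when
\begin{equation}\tag{$*$}
\text{each rainbow $P_3$ contains a neighbor of every vertex of the fourth color.}
\end{equation}

We use the fact that $2$-SAT is solvable in polynomial time \cite{APT}, and the following count.

\begin{theorem}[Erd\H os, Kleitman and Rothschild \cite{EKR}]\label{EKR}
There are $2^{(1/4+o(1))n^2}$ triangle-free graphs on $\{1,\ldots,n\}$.
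\end{theorem}

The first two lemmas give the easy direction and the reduction to twin-free graphs.

\begin{lemma}\label{necessary}
Every graph in $\Ob_1\cup\Ob_2\cup\Ob_3\cup\Ob_4$ has a bad coloring.
\end{lemma}

\begin{lemma}[Twin lemma]\label{twins}
Let $u,v$ be twins in a graph $G$ on at least five vertices. Then $G\arrows\Lambda$ if and only if $G-v\arrows\Lambda$ and $L(u,v)$ is connected.
\end{lemma}

\begin{definition}
A graph is \textbf{reduced} if it has at least four vertices, has no twins, and is not in $\Ob_1$.
\end{definition}

\begin{lemma}\label{basic}
Let $G$ be a reduced graph on $n$ vertices.
\begin{enumerate}
\item Any three vertices lie in an induced $\Lambda$. In particular, $G$ is triangle-free, no $P_3$ dominates $G$, and no three vertices are pairwise at distance more than $2$.
\item $G$ is not bipartite.
\item $G$ has no module $X$ with $2\leq|X|\leq n-2$.
\end{enumerate}
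\end{lemma}

The next three lemmas are the core of the proof. In each of them, $G$ is a reduced graph outside $\Ob_2\cup\Ob_3\cup\Ob_4$.

\begin{lemma}\label{singleton}
No bad coloring of $G$ has a class consisting of one vertex.
\end{lemma}

\begin{lemma}\label{claw}
No bad coloring of $G$ has a vertex that sees three colors.
\end{lemma}

\begin{lemma}\label{noclaw}
$G$ has no bad coloring in which every vertex sees at most two colors.
\end{lemma}

The last two lemmas are needed only for Theorem \ref{summary}.

\begin{lemma}\label{algorithm}
For reduced graphs, membership in each of $\Ob_2,\Ob_3,\Ob_4$ can be decided in polynomial time.
\end{lemma}

\begin{lemma}\label{generic}
Let $G$ have a vertex-partition $(U_i)_{i\in\mathbb Z_5}$ such that every edge joins some $U_i$ to $U_{i+1}$. Suppose that for every $i$, every set $S$ of at most six vertices, and every $S'\subseteq S\cap(U_{i-1}\cup U_{i+1})$, some $v\in U_i\setminus S$ satisfies $N(v)\cap S=S'$. Then $G$ is reduced and lies outside $\Ob_2\cup\Ob_3\cup\Ob_4$.
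\end{lemma}

\section{Proof of the Main Theorem}\label{Proof}

\noindent\textbf{CASE 1.} $G$ has no twins.

If $G$ lies in one of the four classes, Lemma \ref{necessary} applies. Otherwise $G$ is reduced, and it has no bad coloring by Lemmas \ref{claw} and \ref{noclaw}.

\CASE{2} $G$ has twins.

If $G\arrows\Lambda$, then any three vertices lie in an induced $\Lambda$, as one sees by making each of them a color class. Hence $G$ has neither three mutual twins nor two isolated vertices. The graphs listed in part (2) share these properties, so we may assume them. Thus $G$ arises from a twin-free graph $G_0$ by doubling the vertices of a nonempty set $D$.

Suppose that $|V(G_0)|\leq3$. If $G\arrows\Lambda$, then $G$ contains the twin-free graph $K_2+K_1$ as an induced subgraph. So $G_0$ is $K_2+K_1$, and $G$ is $\Lambda$ or $C_4+K_1$. Both arrow $\Lambda$, the latter by the Twin lemma, since the link of two twins is a path.

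Now let $|V(G_0)|\geq4$. For $v\in V(G_0)$, let $Z=V(G_0)\setminus N[v]$, and let $B(v)$ be the bipartite graph of nonedges of $G_0$ between $N(v)$ and $Z$. Double the vertices of $D$ one at a time. An induced $\Lambda$ through two twins has them as the ends of its path. So, when $v$ is doubled, the link of the new pair is $B(v)$ with some vertices doubled. As $B(v)$ has more than one vertex, this link is connected exactly when $B(v)$ is. By the Twin lemma, $G\arrows\Lambda$ if and only if $G_0\arrows\Lambda$ and $B(v)$ is connected for all $v\in D$.

It remains to show that, when $G_0\arrows\Lambda$, the graph $B(v)$ is connected if and only if $v$ is maximal. If $N(v)\subseteq N(z)$ with $z\neq v$, then $z$ is isolated in $B(v)$. Let $v$ be maximal, so that no vertex of $Z$ is isolated in $B(v)$. We have $Z\neq\emptyset$, since $G_0$ is triangle-free and is not a star. Take a component of $B(v)$ with sides $N'\subseteq N(v)$ and $\emptyset\neq Z'\subseteq Z$. Then $N'\neq\emptyset$. If there were another component, $N(v)\setminus N'$ would be nonempty, and $G_0$ would be covered by the bicliques $(N',(Z\setminus Z')\cup\{v\})$ and $(N(v)\setminus N',Z')$. This contradicts Lemma \ref{necessary}, and Theorem \ref{main} is proved. \done

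\bigskip\noindent\textbf{Proof of Theorem \ref{summary}.}

(1) The graphs $\Lambda$ and $C_4+K_1$ give $n=4,5$. The graph $G(m)$ has no twins: the set of first coordinates of the neighbors of $(i,j)$ determines $i$, and the unique neighbor with first coordinate $i+3$ then determines $j$. Since $G(m)$ is also regular, all its vertices are maximal. Theorems \ref{Gm} and \ref{main} now give every order from $7m$ to $14m$, and hence every $n\geq7$.

A graph of order $6$ arrowing $\Lambda$ would yield a reduced graph $G_0$ on at most six vertices. By Lemma \ref{basic}, $G_0$ has an induced $C_5$. Each $P_3$ in this cycle dominates the cycle but not $G_0$, so $G_0$ is $C_5+K_1$. But an edge of the cycle and the vertex opposite to it lie in no induced $\Lambda$, a contradiction.

(2) Theorem \ref{main}(2) reduces the problem to twin-free graphs. There are $O(n^4)$ test pairs, so we can test membership in $\Ob_1$ directly. If $G\notin\Ob_1$, apply Lemma \ref{algorithm} and Theorem \ref{main}(1).

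(3) Graphs arrowing $\Lambda$ are triangle-free, so Theorem \ref{EKR} gives the upper bound. For the lower bound, split $\{1,\ldots,n\}$ into parts $U_2,U_3,U_4$ of size $t=\lceil\log^2n\rceil$ and two further parts $U_0,U_1$ of sizes differing by at most one. Join the pairs in cyclically consecutive parts independently with probability $1/2$. The hypothesis of Lemma \ref{generic} fails with probability at most
$$5\cdot2^6(n+1)^6(1-2^{-6})^{t-6}=o(1).$$
So almost all outcomes arrow $\Lambda$, and there are at least $2^{|U_0||U_1|}=2^{(1/4-o(1))n^2}$ equally likely outcomes. \done

\section{Proofs of Lemmas}\label{LemmaProofs}

\subsection{Proof of Lemma \ref{necessary}}

If $L(X,Y)$ is disconnected, take as classes $X$, $Y$, one component of the link, and the remaining vertices.

A paired coloring is bad. Indeed, let $z$ be the isolated vertex of a rainbow induced $\Lambda$, and let $z'$ be the other vertex of this copy in the same half. Then $z\not\sim z'$, and $z'$ has a neighbor in the other half that is not adjacent to $z$.

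For $\Ob_3$, use the classes $U_i\cup U_{i+4}$. A rainbow $P_3$ runs through three parts $U_{i-1},U_i,U_{i+1}$, and its ends dominate the fourth class $U_{i-2}\cup U_{i+2}$.

For $\Ob_4$, use the classes $U_{2i}\cup U_{2i+1}$. There is then no rainbow $P_3$. \done

\subsection{Proof of Lemma \ref{twins}}

A bad coloring of $G-v$ extends to one of $G$ by giving $v$ the color of $u$, and a disconnected link gives a bad coloring by Lemma \ref{necessary}. Conversely, take a bad coloring of $G$. If $\{u\}$ and $\{v\}$ are both classes, then $L(u,v)$ is disconnected. Otherwise the coloring restricts to a bad coloring of $G-u$ or of $G-v$, and these graphs are isomorphic. \done

\subsection{Proof of Lemma \ref{basic}}

(1) Each $L(a,b)$ is connected and has at least two vertices, so it has no isolated vertex. This is the first statement, and the others follow by inspecting $\Lambda$.

(2) We claim that any two nonadjacent, nonisolated vertices $a,b$ are joined by a walk of length $2$ or $4$. Suppose not. Let $R_a$ be the set of vertices outside $N[b]$ at distance $1$ or $2$ from $a$, and define $R_b$ symmetrically. These sets are disjoint, and they contain $N(a)$ and $N(b)$, respectively. In an induced $\Lambda$ containing $a$ and $b$, one of the two is the isolated vertex. So each edge of $L(a,b)$ lies within $R_a$ or within $R_b$, and the link is disconnected. This proves the claim.

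Since $G$ has no twins, it has at most one isolated vertex. By the claim, all other vertices lie in one component. If $G$ were bipartite, the claim would make this component complete bipartite, hence a single edge, and then $n\leq3$.

(3) The vertices of an independent module are twins. A module containing an edge is anticomplete to all other vertices, as $G$ is triangle-free. It therefore contains the large component, which has at least $n-1$ vertices. \done

\subsection{An auxiliary lemma}

Given a coloring $V_1,\ldots,V_4$ and a vertex $p\in V_4$, put
$$N_i=V_i\cap N(p),\qquad M_i=V_i\setminus N(p)\quad(i=1,2,3),\qquad M=M_1\cup M_2\cup M_3.$$
Here and in the next two proofs, $i,j,k$ denote the indices $1,2,3$ in some order. When $G$ is triangle-free, $N_1\cup N_2\cup N_3$ is independent.

\begin{lemma}\label{aux}
Every bad coloring of a reduced graph has the following properties.
\begin{enumerate}
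\item[(a)] At most one class has fewer than three vertices. A class that is a module has only one vertex.
\item[(b)] If a class $X$ is anticomplete to two other classes, then moving all but one vertex of $X$ to the remaining class gives a bad coloring.
\item[(c)] $M$ contains no rainbow $P_3$.
\item[(d)] Let $d\in M_i$ and $e\in M_j$. If $d\not\sim e$, they have the same neighbors in $N_k$. If $d\sim e$, they have no common neighbor. In particular, if $d$ is complete to $N_k$, then $e$ is pure to $N_k$.
\item[(e)] Each vertex of $M_i$ is complete to $N_j$ or to $N_k$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} The link of any two classes is disconnected, so they do not form a test pair. With Lemma \ref{basic}(3), this gives (a). In (b), a rainbow $4$-set containing a moved vertex splits into two pairs with no edge between them, so it contains no $P_3$. The rest follows from $(*)$. For (c), use the vertex $p$. For (d), use the paths $pbd$ and $pbe$ with $b\in N_k$, and the absence of triangles. For (e), use the paths $apb$ with $a\in N_j$ and $b\in N_k$. \done

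\medskip
We refer to these properties simply as (a)--(e). When $N_1,N_2,N_3$ are all nonempty, a vertex of $M_i$ is \textit{double} if it is complete to $N_j\cup N_k$, and has \textit{type $ij$} if it is complete to $N_j$ and anticomplete to $N_k$. By (e), a vertex of $M_i$ that is pure to both $N_j$ and $N_k$ is double or has type $ij$ or $ik$.

\subsection{Proof of Lemma \ref{singleton}}

Suppose that a bad coloring has $V_4=\{p\}$. By (a), none of $V_1,V_2,V_3$ is a module. By (a) and (b), $V_3$ is not anticomplete to $V_1\cup V_4$. Up to permuting colors there are four cases.

\CASE{1} $N_2=N_3=\emptyset$.

If $M_1$ is anticomplete to $V_2\cup V_3$, then by (d) the coloring is paired, with halves $V_1\cup V_4$ and $V_2\cup V_3$. So we may assume that some $y\in V_2$ has a neighbor in $M_1$. By (c), $y$ is anticomplete to $V_3$. By (d), all vertices of $V_3$ have the same neighborhood $D$ in $N_1$.

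Let $v\in V_3$. The independent set $\{p,y,v\}$ lies in an induced $\Lambda$, whose fourth vertex $w$ is adjacent to exactly two of its members. The coloring is bad, so $w\notin V_1$. Thus $w$ is adjacent to $y$ and $v$, and $w\in V_2$. By (c), $v$ has no neighbor in $M_1$.

Since $V_3$ is not anticomplete to $V_1\cup V_4$, it follows that $D\neq\emptyset$. A vertex of $V_2$ with a nonneighbor in $V_3$ is complete to $D$ by (d), and hence anticomplete to $V_3$. So $V_3$ is a module, a contradiction.

\CASE{2} $N_1,N_2\neq\emptyset$, $N_3=\emptyset$, and $V_3$ is complete to $N_2$.

By (d), $M_1=M_1^+\cup M_1^-$, where $M_1^+$ is complete to $N_2$ and anticomplete to $V_3$, while $M_1^-$ is anticomplete to $N_2$ and complete to $V_3$. No vertex outside $V_2$ is mixed on $N_2$, so $M_2\neq\emptyset$.

Suppose that some vertex of $M_2$ is anticomplete to $V_3$. By (d), all vertices of $V_3$ have the same neighborhood $D$ in $N_1$. Some vertex is mixed on $V_3$, and it can only lie in $M_2$. Applying (d) to it and to a neighbor and a nonneighbor in $V_3$ gives $D=\emptyset$, and (c) gives $M_1^-=\emptyset$. So $V_3$ is anticomplete to $V_1\cup V_4$, a contradiction.

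Thus every vertex of $M_2$ has a neighbor in $V_3$. By (c), $M_1^-=\emptyset$ and $M_1$ is anticomplete to $M_2$. Every vertex of $M_1\cup\{p\}$ now has neighborhood $N_2$ in $V_2\cup V_3$. A nonadjacent pair from $V_2\times V_3$ lies in $M_2\times V_3$; its members have no neighbors in $M_1\cup\{p\}$ and the same neighbors in $N_1$. So the coloring is paired, a contradiction.

\CASE{3} $N_1,N_2\neq\emptyset$, $N_3=\emptyset$, and $V_3$ is complete to neither $N_1$ nor $N_2$.

For $s=1,2$, let $Z_s$ be the set of vertices of $V_3$ complete to $N_s$. By (e), $V_3=Z_1\cup Z_2$, so there are $z_1\in Z_1\setminus Z_2$ and $z_2\in Z_2\setminus Z_1$. By (d), $M_1$ splits into a set $M_1^+$ complete to $N_2$ and a set $M_1^-$ anticomplete to $N_2$. Likewise $M_2=M_2^+\cup M_2^-$ with respect to $N_1$. Also by (d), $Z_1$ is complete to $M_2^-$ and $z_1$ is complete to $M_1^+$. By (c), one of $M_2^-,M_1^+$ is empty. Symmetrically, one of $M_1^-,M_2^+$ is empty.

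If $M_1^-=M_2^-=\emptyset$, then $G$ is covered by the bicliques
$$(N_1,\ Z_1\cup M_2^+\cup\{p\})\quad\text{and}\quad(N_2,\ (V_3\setminus Z_1)\cup M_1^+).$$

Suppose that exactly one of the two sets is nonempty, say $M_2^-$. Then $M_1=\emptyset$. Some vertex is mixed on $V_1=N_1$, and it can only lie in $V_3$. By (d), this forces $M_2^+=\emptyset$. Now $G$ is covered by the bicliques $(Z_1,N_1\cup M_2)$ and $(N_2,(V_3\setminus Z_1)\cup\{p\})$.

Finally, let both be nonempty, so that $M_1^+=M_2^+=\emptyset$. By (d), a vertex of $V_3$ with a neighbor in $N_1$ is complete to $M_2$, and one with a neighbor in $N_2$ is complete to $M_1$. By (c), $Z_1$ is anticomplete to $N_2\cup M_1$, the set $Z_2$ is anticomplete to $N_1\cup M_2$, and $M_1$ is anticomplete to $M_2$. Put
$$(U_0,\ldots,U_7)=(\emptyset,\ M_2,\ Z_1,\ N_1,\ \{p\},\ N_2,\ Z_2,\ M_1).$$
Each part lies in a neighborhood and so is independent. Hence $G\in\Ob_3$. All three outcomes are contradictions.

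\CASE{4} $N_1,N_2,N_3\neq\emptyset$.

Say that $d\in M_i$ \textit{points to $k$} if it is complete to $N_k$ but not to $N_j$. For each $k$, some vertex points to $k$. Indeed, take $a\in N_i$, $b\in N_j$ and a vertex not dominated by the path $apb$. By (e), it lies in $M_i\cup M_j$ and points to $k$. In particular, at most one of $M_1,M_2,M_3$ is empty.

Suppose first that some vertex of $M_i$ is mixed on $N_k$, say $s\in M_1$ is mixed on $N_3$. By (d), no vertex of $M_2$ is complete to $N_3$. So $M_2$ is complete to $N_1$, and a vertex $u$ pointing to $3$ lies in $M_1$. By (d), $M_2$ is complete to $u$, hence anticomplete to $N_3$, and hence complete to $s$. Since $s$ is complete to $N_2$ and $u$ is not, each vertex of $M_3$ is pure to $N_2$ and is adjacent to $s$ or $u$. By (c), one of $M_2,M_3$ is empty. If $M_2=\emptyset$, then a vertex mixed on $V_2=N_2$ must lie in $M_1$, and we can repeat the argument with colors $2$ and $3$ exchanged. So assume that $M_3=\emptyset$.

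Take $y\in M_2$, $a\in N_1$, and a vertex $x$ not dominated by the path $pay$. Then $x\in M_1$. By (d), $x$ is anticomplete to $N_3$, as $y$ is, and so $x$ is complete to $N_2$. Thus $V_3=N(p)\setminus(N(x)\cup N(y))$. So $(V_4,V_3)$ is a test pair with a disconnected link, a contradiction.

Hence every vertex of $M$ is double or has a type. No $M_k$ is empty, since otherwise $V_k$ is a module. Choose vertices pointing to $1$, $2$ and $3$. If they have three different colors, their types are $12,23,31$ or $21,32,13$, and they form a triangle by (d). So we may assume that there are vertices $d,d',e$ of types $12,13,21$.

By (d), $e\sim d'$, and every vertex of $M_2\cup M_3$ is adjacent to $d$ or $d'$. By (c), $M_3$ is anticomplete to $d'$. So $M_3$ is complete to $d$, and by (d) all its vertices have type $31$. Then, by the same argument, all vertices of $M_2$ have type $21$. By (d), each vertex of $M_1$ complete to $N_2$ is complete to $M_3$, and each one complete to $N_3$ is complete to $M_2$. By (c), none has neighbors in both $M_2$ and $M_3$. So $M_1$ consists of the sets $M_{12}$ and $M_{13}$ of vertices of types $12$ and $13$. In the cyclic sequence
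$$\{p\},\ N_2,\ M_{12},\ M_3,\ N_1,\ M_2,\ M_{13},\ N_3,$$
consecutive sets are complete to each other, and sets three steps apart are anticomplete. Since $G$ is triangle-free, all further edges join opposite sets. So $G\in\Ob_3$, a contradiction. \done

\subsection{Proof of Lemma \ref{claw}}

Suppose that, in a bad coloring, some vertex of $V_4$ sees three colors. Among such vertices choose $p$ with the most neighbors outside $V_4$. Then $N_1,N_2,N_3\neq\emptyset$. By Lemma \ref{singleton} and (a), no class is a module.

If $y\in V_4$ has neighbors in $N_i$ and $N_j$, then it is complete to $N_k$ by $(*)$, and so in turn to $N_1\cup N_2\cup N_3$. By the choice of $p$, it is then anticomplete to $M$. Let $T$ be the set of these vertices, and let $W=V_4\setminus T$. As $V_4$ is not a module, $W\neq\emptyset$. Partition $W$ into the sets $W_i$ of vertices with a neighbor in $N_i$, for $i=1,2,3$, and the set $W_0$ of the remaining vertices.

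\Claim{1} If $W_j\neq\emptyset$, then $M_i$ is complete to $N_k$.

Let $y\in W_j$ be adjacent to $a\in N_j$. If $d\in M_i$ is not adjacent to $b\in N_k$, then $d\sim a$ by (e), and $b$ has no neighbor on the path $yad$.

\Claim{2} Let $y\in W$ be adjacent to neither $a\in N_j$ nor $b\in N_k$, and let $d\in M_i$. Then $y\sim d$ if and only if $d$ is adjacent to both $a$ and $b$. Consequently, if $y\in W_0\cup W_i$, then the neighbors of $y$ in $M_i$ are double and its nonneighbors in $M_i$ have type $ij$ or $ik$.

By (e), we may assume that $d\sim a$. If $d\sim b$, then $(*)$ for the path $adb$ gives $y\sim d$. If $d\not\sim b$ and $y\sim d$, then $b$ has no neighbor on the path $yda$. The consequence follows by varying $a$ and $b$.

\Claim{3} At most one of $M_1,M_2,M_3$ is empty.

Let $M_2=M_3=\emptyset$, so that $I=V_2\cup V_3$ is independent. If just one of $W_2,W_3$ is nonempty, say $W_2$, then $V_3$ is a module by Claim 1. If both are nonempty, every vertex of $V_1$ is pure to $I$. If both are empty, every vertex of $V_4$ is pure to $I$. In these two cases, keep one vertex in each of $V_2,V_3$ and move the rest of $I$ to $V_4$ or to $V_1$, respectively. A new rainbow $4$-set consists of three vertices of $I$ and a vertex pure to them, so it does not induce $\Lambda$. This contradicts Lemma \ref{singleton}.

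\medskip
Call the index $k$ \textit{full} if $N_k$ is complete to $M_i\cup M_j$.

\Claim{4} If $i$ and $j$ are full, then $W_i\cup W_j\neq\emptyset$.

Let $1$ and $2$ be full and $W_1=W_2=\emptyset$. We show that the coloring is paired, with halves $V_1\cup V_2$ and $V_3\cup V_4$. In the opposite half, each vertex of $N_1\cup N_2$ has neighborhood $T\cup M_3$, and each vertex of $T\cup M_3$ has neighborhood $N_1\cup N_2$. By Claim 2, $W$ is complete to $M_3$. So only the nonadjacent pairs in $N_3\times W$ and in $M_1\times M_2$ remain to be checked.

Nonadjacent $b\in N_3$ and $y\in W$ have no neighbors in $N_1\cup N_2$, and by Claim 2 they have the same neighbors in $M_1\cup M_2$. Nonadjacent $d\in M_1$ and $e\in M_2$ have the same neighbors in $N_3$ by (d). Suppose that $y\in W$ is adjacent to just one of them, say $d$, and take $b\in N_3$. If $b\not\sim y$, then $b\sim d$ and $b\not\sim e$, which is impossible. If $b\sim y$, then $b$ is adjacent to neither $d$ nor $e$, and $e$ has no neighbor on the path $byd$. This proves Claim 4.

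\CASE{1} For some $i\in\{1,2,3\}$, $W_i\neq\emptyset$ and $M_i$ has a vertex that is not double.

By Claim 2, we may assume that $y_0\in W_1$ and that $d\in M_1$ has type $12$. By Claim 1, $M_2$ is complete to $N_3$, the set $M_3$ is complete to $N_2$, and $W_2=\emptyset$. By Claim 2, every vertex of $M_1$ is pure to $N_2$. So no vertex outside $V_2$ is mixed on $N_2$, and hence $M_2\neq\emptyset$.

Let $e\in M_2$ be arbitrary. By (d), its neighbors in $M_1$ are exactly the vertices anticomplete to $N_3$; in particular, $e\sim d$. A path $deb$ with $b\in N_3$ shows that $e$ is complete to $W_0\cup W_1$. As $e\sim y_0$, the vertex $e$ is not complete to $N_1$, and so $W_3=\emptyset$ by Claim 1. Thus $e$ is complete to $W$.

Let $y\in W$ be arbitrary. A vertex $f\in M_3$ is not adjacent to $d$, since both are complete to $N_2$, and is not adjacent to $e$, by (c). The path $yed$ gives $f\sim y$. Each vertex of $N_1$ is adjacent to at least one of $y,e$ by Claim 2, and so to exactly one. Hence the neighborhoods of $y$ and $e$ in $N_1$ do not depend on the choice of $y$ and $e$.

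It follows that, within each of the sets $T,W,N_2,M_2$, all vertices have the same neighbors of other colors. The class $V_2$ lies in $N(d)$, and $V_4$ lies in $N(a)$ for any neighbor $a\in N_1$ of $y_0$, so both classes are independent. Since $G$ has no twins, $|V_2|=|V_4|=2$, contrary to (a).

\CASE{2} $W\neq W_0$, and CASE 1 does not hold.

Here $W_k\neq\emptyset$ implies, by Claim 1, that $i$ and $j$ are full. By Claim 4, at least two of $W_1,W_2,W_3$ are nonempty. So all indices are full, every vertex of $M$ is double, and $M_1,M_2,M_3$ are pairwise anticomplete. By Claim 2, $W_0\cup W_j$ is complete to $M_j$. As there are no triangles, $W_j$ is anticomplete to $M_i\cup M_k$. The latter set is nonempty by Claim 3, so Claim 2 shows that $W_j$ is complete to $N_j$.

Thus, within each $N_j$ and each $M_j$, all vertices have the same neighbors of other colors. If $W_j\neq\emptyset$, then $V_j$ lies in a neighborhood and is independent, so $|V_j|\leq2$. This holds for two indices $j$, contrary to (a).

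\CASE{3} $W=W_0$.

By Claim 2, every vertex of $M$ is double or has a type, and $W$ is complete to the former and anticomplete to the latter. No $M_k$ is empty, since otherwise $V_k$ is a module. Types $ij$ and $jk$ cannot both occur: such vertices $d,e$ are adjacent by (d), and a path $deb$ with $b\in N_k$ has no neighbor in $W$.

By Claim 4, we may assume that neither $2$ nor $3$ is full. So one of the types $13,31$ occurs, and so does one of $12,21$. This leaves two possibilities.

If $21$ and $31$ occur, then $13$ and $12$ do not. So every vertex of $M_1$ is double, and by (d) it has neighbors in both $M_2$ and $M_3$, contrary to (c).

If $12$ and $13$ occur, then all vertices of $M_2\cup M_3$ are double. By (d), within each of $N_2,M_2,N_3,M_3$, all vertices have the same neighbors of other colors. A vertex of type $12$ is complete to $V_2$, and one of type $13$ is complete to $V_3$. So both classes are independent and $|V_2|=|V_3|=2$, contrary to (a). \done

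\subsection{Proof of Lemma \ref{noclaw}}

Take a bad coloring in which every vertex sees at most two colors. By Lemma \ref{singleton}, (a) and (b), no class is a module, and each class has neighbors in at least two other classes.

Suppose first that there is no rainbow $P_3$, so that each vertex sees at most one color. Two vertices of different colors that see the same color are then at distance more than $2$. By Lemma \ref{basic}(1), no class has neighbors in all three other classes. So the classes can be indexed by $\mathbb Z_4$ in such a way that exactly the consecutive ones are joined by edges. Let $U_{2i}$ be the set of vertices of $V_i$ that see color $i-1$, and let $U_{2i+1}=V_i\setminus U_{2i}$. This partition shows that $G\in\Ob_4$, a contradiction.

So there is a rainbow $P_3$. Its middle vertex does not see the fourth color, so by $(*)$ it extends to a rainbow path $v_1v_2v_3v_4$, not necessarily induced. Number the classes so that $v_i\in V_i$.

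\CASE{1} There is an edge between $V_2$ and $V_4$, or between $V_1$ and $V_3$.

Reversing the path if necessary, let $e\in V_2$ be adjacent to $d\in V_4$. Write $pqr$ for $v_1v_2v_3$. Since $q$ does not see $4$, the vertex $d$ is adjacent to $p$ or $r$. Exchanging colors $1$ and $3$ if necessary, let $d\sim r$. Neither $r$ nor $d$ sees $1$, so the paths $qrd$ and $edr$ show that $V_1$ is complete to $\{q,e\}$. Hence $e$ does not see $3$. The situation is symmetric under exchanging $3$ with $4$, $q$ with $e$, and $r$ with $d$. We prove the following in order, each together with its symmetric version.

\begin{itemize}
\item A vertex $d'\in V_4$ with a neighbor $p'\in V_1$ is complete to $V_3$. Indeed, on the path $d'p'e$, neither $p'$ nor $e$ sees $3$.
\item The vertex $r$ is complete to $V_4$. Indeed, by the path $pqr$, a vertex of $V_4$ is adjacent to $r$ or $p$, and in the latter case the previous item applies.
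\item A vertex $u\in V_2$ with a neighbor $r'\in V_3$ is complete to $V_1$. Indeed, on the path $ur'd$, neither $r'$ nor $d$ sees $1$.
\item A vertex $p'\in V_1$ with a neighbor $d'\in V_4$ is complete to $V_2$. Indeed, on the path $p'd'r$, the vertex $d'$ does not see $2$, and each neighbor of $r$ in $V_2$ is adjacent to $p'$ by the previous item.
\end{itemize}

By the last two items, nonadjacent vertices from $V_1$ and $V_2$ have no neighbors in $V_3\cup V_4$. By the first item, nonadjacent $r'\in V_3$ and $d'\in V_4$ have no neighbors in $V_1$. If $u\in V_2$ were adjacent to just one of them, say $r'$, then $d'$ would have no neighbor on the path $pur'$. So the coloring is paired, a contradiction.

\medskip
In the remaining cases, all edges between classes lie in the bipartite graphs $G_i$ between $V_i$ and $V_{i+1}$, with indices modulo $4$. Each $G_i$ has an edge. Let $\eps(u,v)$ be $1$ if $u\sim v$, and $0$ otherwise. Since the coloring is bad, all $x_i\in V_i$ satisfy
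\begin{equation}\label{parity}
\eps(x_1,x_2)=\eps(x_3,x_4)\quad\text{or}\quad\eps(x_2,x_3)=\eps(x_4,x_1).
\end{equation}
Moreover, $G$ is not bipartite, so some class is not independent. Consequently,
\begin{equation}\label{notall}
\text{there is a class to which no vertex is complete.}
\end{equation}

\CASE{2} Some vertex, say $v\in V_1$, is mixed on both neighboring classes.

Write $V_2=F\cup F'$ and $V_4=J\cup J'$, where $F,J$ consist of the neighbors of $v$ and $F',J'$ of its nonneighbors. For $w\in V_3$ and any $f\in F$, $f'\in F'$, $h\in J$, $h'\in J'$, condition (\ref{parity}) gives
$$w\sim f\ \Rightarrow\ w\sim h'\ \Rightarrow\ w\not\sim f'\ \Rightarrow\ w\not\sim h\ \Rightarrow\ w\sim f.$$
So the neighborhood of $w$ in $V_2\cup V_4$ is $F\cup J'$ or $F'\cup J$. Split $V_3$ accordingly into $C$ and $C'$. The same argument, starting from $w$, splits $V_1$ into sets $A$ and $A'$ with neighborhoods $F\cup J$ and $F'\cup J'$. These four sets are nonempty, as no class is a module. Since $G$ is triangle-free, the sequence $A,F,C,J',A',F',C',J$ shows that $G\in\Ob_3$, a contradiction.

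\CASE{3} Every vertex is pure to at least one neighboring class.

First suppose that some $G_i$, say $G_1$, is complete bipartite. A vertex mixed on $V_2$ then lies in $V_3$, and by (\ref{parity}) it is complete to $V_4$. Likewise, a vertex mixed on $V_1$ is complete to $V_3$. This contradicts (\ref{notall}).

So each $G_i$ has an edge and a nonedge, and hence a vertex that is \textit{mixed in $G_i$}, that is, mixed on the opposite side of $G_i$. Such a vertex is pure to its other neighboring class. Let its \textit{value} be $1$ if it is complete to that class, and $0$ otherwise.

If $v$ is mixed in $G_1$ and $w$ is mixed in $G_3$, then their values agree. To see this, assume by symmetry that $v\in V_2$. If $w\in V_3$, both values equal $\eps(v,w)$. If $w\in V_4$, apply (\ref{parity}) to $v$, $w$, a neighbor of $v$ in $V_1$, and a nonneighbor of $w$ in $V_3$. Thus all vertices mixed in $G_1$ or $G_3$ have one value $\beta$. Likewise, all vertices mixed in $G_2$ or $G_4$ have one value $\alpha$.

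Each vertex $v$ faces one class across $G_1$ or $G_3$, and a second class across $G_2$ or $G_4$. We claim that $\eps(v,\cdot)$ is identically $\alpha$ on the first class or identically $\beta$ on the second. An exception, say $v\in V_1$, is mixed on neither class, so $\eps(v,\cdot)$ is $1-\alpha$ on $V_2$ and $1-\beta$ on $V_4$. A vertex of $V_2$ or $V_4$ mixed on $V_3$ would then have the wrong value. So $V_3$ would be a module, and the claim follows.

If $\alpha=\beta=0$, there is no rainbow $P_3$. If $\alpha=1$ and $\beta=0$, the ends of a nonedge of $G_1$ or $G_3$ meet no edge of $G_2\cup G_4$, so the coloring is paired. The case $\alpha=0$, $\beta=1$ is symmetric. If $\alpha=\beta=1$, then for each $i$ a vertex mixed on $V_i$ is complete to $V_{i+2}$, contrary to (\ref{notall}). Every possibility gives a contradiction. \done

\subsection{Proof of Lemma \ref{algorithm}}

For $\Ob_3$ and $\Ob_4$, we show that the partition is determined by representatives $u_i\in U_i$. It then suffices to try all choices of representatives and check the resulting partitions.

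For $\Ob_3$, use $u_1,\ldots,u_7$. The indices of the representatives adjacent to $v\in U_j$ form the set $\{j-1,j+1\}\setminus\{0\}$ or $\{j-1,j+1,j+4\}\setminus\{0\}$. No set arises from two values of $j$.

For $\Ob_4$, use $u_0,\ldots,u_7$. Vertices whose parts are at least three steps apart on the cycle are at distance more than $2$. If two parts are at most two steps apart, some third part is at least three steps from both. By Lemma \ref{basic}(1), a vertex $v\in U_j$ is therefore within distance $2$ of exactly $u_{j-2},\ldots,u_{j+2}$. This determines $j$.

For $\Ob_2$, consider a paired coloring with halves $P=V_1\cup V_2$ and $Q=V_3\cup V_4$. A \textit{block} is a maximal subset of a half whose vertices have the same neighbors in the other half. It is \textit{split} if it contains both colors of its half. Being paired means that, within a half, vertices of different colors and different blocks are adjacent. By Lemma \ref{basic}(3), each half has at least two blocks.

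A candidate pair $(P,Q)$ is easy to test: in each half, the graph of nonedges between different blocks must be disconnected. We give three searches, of which at least one succeeds if $G\in\Ob_2$.

\CASE{1} Some half, say $P$, has at least three split blocks.

Any two vertices of $V_1$ have a common neighbor in $V_2$, and vice versa, so both classes are independent. Let $u,v$ have different colors and lie in a block $B$. The symmetric difference $N(u)\triangle N(v)$ is contained in $P$ and contains $P\setminus B$. So $P$ is a union of two such sets, and there are $O(n^4)$ candidates.

\CASE{2} Some split block, say $B\subseteq P$, has no neighbor in the other half.

Let $u,v\in B$ have different colors. Then $P\setminus B\subseteq N[u]\cup N[v]\subseteq P$, so $Q$ is a union of components of $G-(N[u]\cup N[v])$. We show that it is a union of at most two, which again leaves $O(n^4)$ candidates.

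Choose $c\in V_3$ and $d\in V_4$ in different blocks, so that $c\sim d$. Let $R$ be the part of $Q$ outside the component of $c$ and $d$. Then $R\cap V_3$ lies in the block of $d$, and $R\cap V_4$ lies in the block of $c$. If both sets are nonempty, they are complete to each other and $R$ is connected. Otherwise $R$ is a module, and $|R|\leq1$.

\CASE{3} Each half has at most two split blocks, and each split block $B$ has a neighbor $w_B$ in the other half.

Let $B\subseteq P$ be split. Every vertex of $P\setminus B$ has a neighbor in $B$. As $G$ is triangle-free, each vertex of $Q$ with a neighbor in $B$ has neighborhood exactly $B$ in $P$. In particular, $B=P\cap N(w_B)$ is independent.

\medskip\noindent\textbf{Claim.} One of $V_1,V_2$ is a single vertex or has the form $P\cap(N(v)\cup N(v'))$.

If one of the two classes lies in a single block, it is a module, and hence a single vertex. So let both meet at least two blocks. If one of them, say $V_2$, is independent, take $v,v'\in V_2$ in different blocks. Then $V_1=P\cap(N(v)\cup N(v'))$.

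Suppose that both classes contain an edge. The ends of an edge have no common neighbor, so each class lies in the blocks of the ends of an edge of the other class. Thus $P$ consists of two split blocks $B_1,B_2$. Let $Q_1,Q_2,Q_0$ be the sets of vertices of $Q$ whose neighborhoods in $P$ are $B_1,B_2,\emptyset$. The sets $B_1\cup Q_2$ and $B_2\cup Q_1$ are independent. Since $G$ is not bipartite, there is a vertex $z\in Q_0$. The block $Q_0$ is not split, say $Q_0\subseteq V_3$.

If $V_4\subseteq Q_1$, then $B_1\cup Q_2\cup Q_0$ is complete to $V_4$, and again $G$ is bipartite. The same holds if $V_4\subseteq Q_2$. So there are $d_1\in V_4\cap Q_1$ and $d_2\in V_4\cap Q_2$. But then the path $d_1zd_2$ dominates $G$, contrary to Lemma \ref{basic}(1). This proves the Claim.

\medskip
The same statements hold for $Q$. Let the \textit{label} of a vertex be its color, together with the name of its split block if it lies in one. We have found a set $S$ of at most eight vertices such that the label of each vertex $v$ is determined by its half and its \textit{profile} $(N(v)\cap S,\ \{v\}\cap S)$.

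Try all choices of $S$, of a function from halves and profiles to labels, of a representative $r_B$ of each split block $B$, and of one vertex of each color. There are polynomially many choices. For each of them, give every vertex a Boolean variable indicating its half, and so its label. Impose these conditions:
\begin{itemize}
\item the four chosen vertices receive their intended colors;
\item nonadjacent vertices of different colors in one half carry the name of the same split block;
\item if $v$ carries the name $B$ and $w$ is in the other half, then $w\sim v$ if and only if $w\sim r_B$.
\end{itemize}
Each condition involves at most two variables, so this is an instance of $2$-SAT. Every solution is a paired coloring, and for the correct choices the coloring we started with is a solution. \done

\subsection{Proof of Lemma \ref{generic}}

All vertices produced below come from the hypothesis of the lemma. Call two vertices \textit{compatible} if their parts are equal or nonconsecutive. Some part is then consecutive to both, so compatible vertices have a common neighbor. Each vertex has a neighbor in both parts consecutive to its own, so $G$ has diameter at most $3$. Hence $G\notin\Ob_4$. Also, $G$ is triangle-free, has no twins, and is not dominated by four vertices. A graph in $\Ob_3$ is dominated by representatives of $U_1,U_2,U_5,U_6$, so $G\notin\Ob_3$.

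Let $(X,Y)$ be a test pair, $a\in X$ and $b\in Y$. Partition the vertices of the link into the sets $A,B,C,Z$ of those adjacent to $a$ only, to $b$ only, to both, and to neither. For a test pair of the first kind, we keep new vertices outside $X\cup Y$ by including $X\cup Y$ in $S$. For one of the second kind, we include $a$ and $b$ in $S$. This suffices because $Y\subseteq N(a)$, and when $a\sim b$ we only use nonneighbors of $a$.

If $a\sim b$, then $C=\emptyset$, and each nonedge between $A\cup B$ and $Z$ is an edge of the link. Any two vertices of $A\cup B$ have a common nonneighbor in $Z$, and each vertex of $Z$ has a nonneighbor in $B$. So the link is connected.

If $a\not\sim b$, then $A$ and $B$ are cliques of the link. The link also contains the edges of $G$ between $A\cup B$ and $Z$, and the nonedges between $C$ and $Z$. Choose a part $U_j$ whose vertices are compatible with both $a$ and $b$. Each vertex of the nonempty set $Z\cap U_j$ has neighbors in $A$ and in $B$, and each vertex of $C$ has a nonneighbor in $Z\cap U_j$. So $A\cup B\cup C$ lies in one component of the link. A vertex of $Z$ compatible with $a$ or $b$ has a neighbor in $A\cup B$. Any other vertex of $Z$ has a nonneighbor from $C$ in its own part. Hence the link is connected, and $G\notin\Ob_1$.

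Finally, suppose that $G$ has a paired coloring with halves $V_1\cup V_2$ and $V_3\cup V_4$. As $G$ is connected, we may assume that some $x_1\in V_1$ is adjacent to some $x_3\in V_3$. By the definition of a paired coloring, these two vertices dominate $V_2\cup V_4$. Choose $x_2\in V_2$ and $x_4\in V_4$, and let $R\subseteq V_1\cup V_3$ be the set of vertices outside all $N[x_i]$. Compatible vertices of $R$ have a common neighbor in $R$, and each vertex of $R$ has neighbors from $R$ in both consecutive parts. So $R$ induces a connected graph.

Each vertex of $R\cap V_1$ has the same neighbors in $V_3\cup V_4$ as $x_2$, and so has none in $R\cap V_3$. Thus $R$ lies in one class, say $V_1$, and every vertex of $V_3\cup V_4$ is pure to $R$. But every vertex other than the $x_i$ has both a neighbor and a nonneighbor in $R$. So $|V_3|=|V_4|=1$. A paired coloring is bad, so $L(x_3,x_4)$ is disconnected, a contradiction. \done

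\section{Concluding remarks}

\noindent\textbf{Faster recognition.}
The polynomial in Theorem \ref{summary}(2) has large degree, mostly because of CASE 3 in the proof of Lemma \ref{algorithm}. A direct way of finding paired colorings would improve it.

\medskip\noindent\textbf{Families of graphs.}
Axenovich and Martin \cite{AM} also asked about the relation $G\arrows\mathcal H$, in which the rainbow subgraph may be any member of a family $\mathcal H$ of $k$-vertex graphs. That problem is not addressed here. In view of Theorem \ref{summary} and \cite{Z}, one may ask for which fixed families this relation can be decided in polynomial time.

\end{document}
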